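# A one-page proof of the Hochschild–Kostant–Rosenberg theorem adapted to a submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Ginot, Halbout, Herbig and Waldmann proved that the multidifferential cochains adapted to a linear subspace of $\mathbb R^n$ have the adapted multivector fields as their Hochschild cohomology. We give a short proof from the Leibniz rule. We write a cochain as a string of indices and bars, and contract the complex by deleting one bar. If the normal coordinates are numbered last, this operation preserves adapted cochains. It therefore computes the cohomology of the full complex, the adapted subcomplex and the quotient simultaneously.

## 1. The theorem

Let $C$ be a closed submanifold of a manifold $X$. Put $A=C^\infty(X)$, let $I$ be the vanishing ideal of $C$, and put $B=A/I$. Let $\mathfrak G^k$ be the space of $k$-differential operators $A^k\to A$, with $\mathfrak G^0=A$. The Hochschild differential is the $A$-linear map

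$$
\begin{aligned}
(b\phi)(f_0,\dots,f_k)={}&f_0\,\phi(f_1,\dots,f_k)+\sum_{i=1}^k(-1)^i\phi(f_0,\dots,f_{i-1}f_i,\dots,f_k)\\
&+(-1)^{k+1}\phi(f_0,\dots,f_{k-1})\,f_k .
\end{aligned}\tag{1}
$$

A cochain is *adapted* if its value lies in $I$ whenever its last argument does. A multivector field in $\mathfrak g=\Gamma(\Lambda TX)$ is *adapted* if, at every point of $C$, it vanishes when all its arguments are conormal. In degree $0$, both conditions mean membership in $I$.

Write $\mathfrak G_I$ and $\mathfrak g_I$ for the adapted elements. By (1), $\mathfrak G_I$ is a subcomplex. Put

$$
\widetilde{\mathfrak G}=\mathfrak G/\mathfrak G_I,\qquad
\widetilde{\mathfrak g}=\mathfrak g/\mathfrak g_I=\Gamma\big(C,\Lambda(TX|_C/TC)\big).
$$

Thus $\widetilde{\mathfrak G}^k$ consists of the induced operators $A^{k-1}\times I\to B$ (see also §4.3).

The main theorem of [1], Théorème 2.3 there, is statement (2) below for $X=\mathbb R^n$. We prove it in a stronger form.

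**Theorem 1.** *Let $X\subset\mathbb R^n$ be open and let $C=X\cap\{x^{r+1}=\dots=x^n=0\}$. There are explicit $A$-linear maps*

$$\psi:\mathfrak g^k\to\mathfrak G^k,\qquad p:\mathfrak G^k\to\mathfrak g^k,\qquad S:\mathfrak G^k\to\mathfrak G^{k-1},$$

*independent of $r$, which send adapted elements to adapted elements and satisfy*

$$b\psi=0,\qquad pb=0,\qquad p\psi=1,\qquad 1-\psi p=bS+Sb.$$

*These identities therefore also hold on the adapted subspaces and on the quotients. Hence, for every $k$,*

$$
H^k(\mathfrak G)\cong\mathfrak g^k,\qquad
H^k(\mathfrak G_I)\cong\mathfrak g_I^k,\qquad
H^k(\widetilde{\mathfrak G})\cong\widetilde{\mathfrak g}^{\,k}.\tag{2}
$$

The whole proof is in §3. Sections 4 and 5 contain consequences and are not used in it.

## 2. Previous work and what is new

The first isomorphism in (2) is the smooth version, due to Vey [6], of the Hochschild–Kostant–Rosenberg (HKR) theorem [5]. It has short proofs using the Koszul resolution [8] or permutohedra [9], and explicit homotopies are known [4, 7].

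The adapted statement needs something more, because no contraction onto the antisymmetric multiderivations preserves $\mathfrak G_I$ in general. For $n=2$ and $r=1$, the cocycle $\partial_2\otimes\partial_1$ is adapted, but its antisymmetrization is not.

I know of two routes to the adapted statement.

* **Resolutions.** The proof in [1, 2] compares the topological bar and Koszul resolutions by integral formulas, and checks that the comparison respects differential cochains. It then computes the cohomology with coefficients in the bimodules of differential operators $\mathbf D(A,B)$ and $\mathbf D(B,B)$. Two long exact sequences and the ordinary HKR theorem finish the argument. Hurle [3] uses the Koszul method to compute the cohomology with coefficients in $\mathbf D(B,B)$ globally.
* **Perturbation theory.** Dippell, Esposito, Schnitzer and Waldmann [4, §6.2] compute this last cohomology using a symbol calculus, a van Est double complex and the homological perturbation lemma. One can then reach (2) through the exact sequences of [1]. Their tangential HKR theorem concerns a different subcomplex.

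The proof below uses no resolution, auxiliary bimodule, double complex or exact sequence. It does not assume the ordinary HKR theorem.

Its combinatorial device is classical. Filtering a bar complex by words, and contracting at the first available place, is Priddy's method for PBW algebras [10]. It reappears in algebraic Morse theory [12]. Iterating $1-bh-hb$ is Forman's gradient flow [11].

What is new, to my knowledge, is the observation that this contraction can be chosen to preserve $\mathfrak G_I$, for all $r$ at once. The adapted theorem then costs only a few lines more than the ordinary one.

## 3. Proof of Theorem 1

**Step 1: strings.** A *block* is a weakly increasing, possibly empty, word $u$ in the letters $1,\dots,n$. Put $\partial_u=\partial^\alpha/\alpha!$, where $\alpha_j$ counts the occurrences of $j$ in $u$. A *string* is an expression

$$s=|u_1|u_2|\cdots|u_k|$$

with $k$ blocks and $k+1$ bars. It denotes the cochain $(f_1,\dots,f_k)\mapsto\partial_{u_1}f_1\cdots\partial_{u_k}f_k$. A single bar denotes $1\in\mathfrak G^0$. The strings form an $A$-basis of $\mathfrak G$, and we extend all maps on strings $A$-linearly.

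The *word* of $s$ is $u_1\cdots u_k$. A word of length $\ell$ has *gaps* $0,\dots,\ell$, counting the ends. Let $m_i$ be the number of bars of $s$ in gap $i$. The end gaps must contain a bar, and so must each gap between consecutive letters $j>j'$. Call these gaps *forced*. Call a gap *tight* if it is forced and contains exactly one bar.

A string is *critical* if all its gaps are tight, that is, if it equals $|j_1|\cdots|j_k|$ with $j_1>\dots>j_k$. Critical strings are derivations in each argument, so they are cocycles. The formula

$$\psi(\partial_{j_1}\wedge\dots\wedge\partial_{j_k})=|j_1|\cdots|j_k|\qquad(j_1>\dots>j_k)$$

identifies $\mathfrak g$ with their span.

**Step 2: the leading part of $b$ inserts a bar.** The Leibniz rule says that $\partial_u(fg)=\sum\partial_vf\,\partial_{v'}g$, summed over pairs of blocks for which $vv'$ is a rearrangement of $u$. Since $u$ is sorted, either $vv'=u$ or $vv'$ is lexicographically larger than $u$. So (1) gives

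$$bs=ds+\text{higher terms}.\tag{3}$$

Here "higher terms" means a combination of strings whose words are lexicographically larger rearrangements of the word of $s$. The operator $d$ inserts one bar in every possible position, with sign $(-1)^{\text{number of bars to its left}}$.

Write $d=\sum d_i$, where $d_i$ inserts into gap $i$. The $m_i+1$ insertions there give the same string with alternating signs. Thus $d_is=0$ if $m_i$ is odd. If $m_i$ is even, $d_i$ adds one bar, with sign $(-1)^{m_0+\dots+m_{i-1}}$.

**Step 3: delete a bar.** If $s$ is critical, put $hs=0$. Otherwise let $q$ be its first gap that is not tight, and put

$$
hs=\begin{cases}(-1)^q\,(s\text{ with one bar deleted from gap }q),& m_q\text{ odd},\\ 0,& m_q\text{ even}.\end{cases}
$$

A forced gap loses a bar only if it has at least three. So the deletion produces a string, and *it changes neither the word nor the set of tight gaps*.

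For noncritical $s$ we have

$$(dh+hd)s=s.\tag{4}$$

To see this, consider each $d_i$.

* If $i<q$, gap $i$ contains one bar, so $d_is=d_ihs=0$.
* If $i>q$, then $d_ihs=-hd_is$. Indeed, $d_i$ leaves gaps $0,\dots,q$ unchanged, while deleting a bar from gap $q$ reverses the sign of $d_i$.
* If $i=q$ and $m_q$ is odd, then $d_qs=0$ and $d_qhs=s$. If $m_q$ is even, then $hs=0$ and $hd_qs=s$.

**Step 4: iterate.** The map $T=1-bh-hb$ commutes with $b$ and fixes critical strings. By (3) and (4), it sends every other string to higher terms. A word has finitely many rearrangements, so $T^Ns$ lies in $\psi(\mathfrak g)$ for large $N$ and is constant from then on. Define

$$p=\psi^{-1}\lim_{N\to\infty}T^N,\qquad S=\sum_{N\ge0}hT^N.$$

The sum is finite on each string because $h\psi=0$. We have $p\psi=1$ and $\psi pb=b\psi p=0$, so $pb=0$. Finally,

$$bS+Sb=\sum_{N\ge0}(1-T)T^N=1-\psi p.$$

**Step 5: adaptedness.** Call a letter *tangential* if it is at most $r$, and *normal* otherwise. Call a string *transverse* if its last gap is tight and its word does not end in a tangential letter. Blocks are sorted, so for $k\ge1$ this says exactly that $u_k$ contains a normal letter. We claim that

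$$\phi=\sum_s a_s\,s\ \text{ is adapted}\iff a_s\in I\ \text{ for every transverse }s.\tag{5}$$

For $k=0$ this is the definition. For $k\geq1$, the condition is sufficient because tangential derivatives preserve $I$. Conversely, let the blocks of $s$ have multi-indices $\alpha_1,\dots,\alpha_k$. For $c\in C$,

$$a_s(c)=\phi\big((x-c)^{\alpha_1},\dots,(x-c)^{\alpha_k}\big)(c),$$

and the last argument lies in $I$ when $s$ is transverse. This proves (5).

Since $h$ changes neither the word nor the set of tight gaps, (5) shows that it preserves $\mathfrak G_I$. Hence so do $T$, $S$ and $\psi p$.

The last letter of a critical string is its smallest. So a critical string is transverse exactly when all its letters are normal. By (5), $\psi P$ is therefore adapted if and only if $P$ is. Thus $\psi$ and $p$ also preserve adapted elements. ∎

*Example.* We have $b|12|=-|1|2|-|2|1|$ and $h|1|2|=-|12|$. Hence $T|1|2|=-|2|1|$ and $p|1|2|=\partial_1\wedge\partial_2$.

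All these maps preserve the total order and commute with restriction to open sets. So it does not matter whether operators are required to have bounded or only locally bounded order.

## 4. Complements

### 4.1. Arbitrary submanifolds and the Gerstenhaber structure

Regard a multivector field $P$ as the cochain $P(df_1,\dots,df_k)$, using the determinant convention. Put

$$(\operatorname{Alt}\phi)(f_1,\dots,f_k)=\sum_\sigma\operatorname{sgn}(\sigma)\,\phi(f_{\sigma(1)},\dots,f_{\sigma(k)}).$$

For $\phi\in\mathfrak G^k$ and $\eta\in\mathfrak G^l$, let $\phi\circ_i\eta$ be the insertion of $\eta$ into the $i$-th argument of $\phi$. The Gerstenhaber bracket is the graded commutator of $\phi\circ\eta=\sum_i(-1)^{(i-1)(l-1)}\phi\circ_i\eta$.

If $\phi$ and $\eta$ are adapted, so is $\phi\circ_i\eta$: when its last argument lies in $I$, the last argument of $\phi$ does too. The multiplication of $A$ is also adapted. Hence $\mathfrak G_I$ is closed under the cup product and the bracket. It is also closed under the braces, which are sums of iterated insertions.

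**Theorem 2.** *For every closed submanifold $C\subset X$, the isomorphisms (2) hold. The first two are induced by $\operatorname{Alt}$ and are isomorphisms of Gerstenhaber algebras.*

*Proof.* We have $\operatorname{Alt}b=0$. Indeed, each inner term of (1) is symmetric in two arguments, and the two outer terms cancel after alternation. In a chart, $\operatorname{Alt}\psi=1$. So Theorem 1 gives $\operatorname{Alt}\phi=p\phi$ for every cocycle $\phi$. In particular, $\operatorname{Alt}\phi$ is a multivector field, and it is adapted if $\phi$ is.

Choose a locally finite partition of unity $(\chi_a)$ subordinate to charts that straighten $C$ or miss it. Put $\Psi=\sum\chi_a\psi_a$ and $\Sigma=\sum\chi_aS_a$. These maps preserve adaptedness, which is a local condition. Since $b$ is $A$-linear,

$$b\Psi=0,\qquad \operatorname{Alt}\Psi=1,\qquad \phi=\Psi\operatorname{Alt}\phi+b\Sigma\phi\quad\text{whenever }b\phi=0.$$

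This proves the first two isomorphisms. They identify $H(\mathfrak G_I)\to H(\mathfrak G)$ with the inclusion $\mathfrak g_I\subset\mathfrak g$, so the long exact sequence gives the third.

Now let $\phi,\eta$ be cocycles, and put $P=\operatorname{Alt}\phi$ and $Q=\operatorname{Alt}\eta$. Group the permutations according to the set of arguments fed to $\eta$. This gives $\operatorname{Alt}(\phi\cup\eta)=P\wedge Q$ and

$$
\operatorname{Alt}(\phi\circ\eta)(f_1,\dots,f_{k+l-1})=\sum_{\sigma}\operatorname{sgn}(\sigma)\,P\big(Q(f_{\sigma(1)},\dots,f_{\sigma(l)}),f_{\sigma(l+1)},\dots,f_{\sigma(k+l-1)}\big),
$$

where $\sigma$ runs over the $(l,k-1)$-shuffles. The graded commutator of the right side is the Schouten bracket of $P$ and $Q$. (Its two usual sign conventions differ by $(-1)^{(k-1)(l-1)}$. We use the one that matches the Gerstenhaber bracket.) ∎

Consequently, every right inverse of $\operatorname{Alt}$ from $\mathfrak g_I$ to the adapted cocycles is a quasi-isomorphism. It preserves brackets up to coboundaries of adapted cochains. The same holds for $\mathfrak g$ and $\mathfrak G$. This recovers [1, Théorèmes 2.4 and 2.5], since the projection $\pi_{HKR}$ used there agrees with $\operatorname{Alt}$ on cocycles.

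### 4.2. Operator-valued coefficients

The auxiliary groups in [1, Théorème 2.2] are no longer needed, but Steps 1–4 compute them as well. Use strings $|u_1|\cdots|u_k|u_{k+1}$ with coefficients in $B$, where the extra block describes the operator value. Formula (3) still holds. Only the rule for the last gap changes.

* For $\mathbf D(A,B)$, the last gap is forced only if the word is empty. The only critical string is the single bar, so the cohomology is $B$, in degree $0$.
* For $\mathbf D(B,B)$, the block $u_{k+1}$ must be tangential. The last gap is then forced exactly when the word is empty or ends in a normal letter. The critical strings are $|j_1|\cdots|j_k|$ with $j_1>\dots>j_k>r$, so the cohomology is $\widetilde{\mathfrak g}$.

### 4.3. The definition of $\widetilde{\mathfrak G}$

We defined $\widetilde{\mathfrak G}$ by restriction, as in [2]. One could instead take all maps $\phi:A^{k-1}\times I\to B$ that are multidifferential in Grothendieck's sense. For $\mathbb R^r\subset\mathbb R^n$ this gives the same space.

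Indeed, $IB=0$, so $\phi$ vanishes when an argument lies in a sufficiently high power of $I$. Taylor expansion in the normal coordinates $y$ gives a finite sum

$$\phi(f_1,\dots,f_k)=\sum_{\beta_1,\dots,\beta_k;\ \beta_k\ne0}\phi\big(y^{\beta_1}f_{1,\beta_1},\dots,y^{\beta_k}f_{k,\beta_k}\big),\qquad f_{i,\beta}=\frac{\partial_y^\beta f_i|_C}{\beta!}.$$

Each term is a multidifferential operator on $C$ applied to the functions $f_{i,\beta_i}$. Extending its coefficients to $X$ lifts $\phi$ to $\mathfrak G^k$.

## 5. The application to star-representations

In [1, §§3–5], the main theorem is combined with Tamarkin's solution of Deligne's conjecture to give a criterion for the existence of adapted star products. For completeness we derive this criterion from Theorem 2. The argument is standard obstruction theory [13, 14], arranged as a single induction.

Let $\mathcal C(V)=\bigoplus_{m\ge1}\mathcal C_m(V)$ be the cofree conilpotent Gerstenhaber coalgebra on $V$. The *weight* $m$ counts factors from $V$, and we suppress the usual degree shifts. Coalgebra maps $\mathcal C(V)\to\mathcal C(W)$, and coderivations along them, are freely determined by their components $\mathcal C_m(V)\to W$. A $G_\infty$-structure is a square-zero coderivation of degree one. The Gerstenhaber algebra $\mathfrak g_I$ defines such a structure $\delta$, whose only component has weight $2$.

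We use the same external result as [1].

**Tamarkin's theorem** [13, 14, 15]. *In characteristic zero, a Hochschild subcomplex closed under the cup product and the braces carries a $G_\infty$-structure $D$ with two properties. Its $L_\infty$ part is the Hochschild differential graded Lie algebra, so that $D_1=\pm b$. The product it induces on cohomology is the cup product.*

By §4.1, this applies to $\mathfrak G_I$.

**Corollary 3.** *Suppose that, for $m\geq 3$, every degree-one $[\delta,\cdot\,]$-cocycle in $\operatorname{Hom}(\mathcal C_m(\mathfrak g_I),\mathfrak g_I)$ is a coboundary. Then $\Psi$ extends to a $G_\infty$-morphism $\mathfrak g_I\to\mathfrak G_I$. Moreover, every adapted Poisson structure $P$ has a star product for which $I[[\hbar]]$ is a left ideal.*

*Proof.* For a coalgebra map $F$ with $F_1=\Psi$, put $R=DF-F\delta$. This is a coderivation along $F$, with $R_1=0$ and

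$$DR+R\delta=0.\tag{6}$$

Let $m\geq2$ and suppose that $R_j=0$ for $j<m$. The weight-$m$ component of (6) says that $D_1R_m=0$. Let $\rho$ be the coderivation whose only component is $\operatorname{Alt}R_m$.

If $m=2$, then $\rho=0$ by Theorem 2. If $m\ge3$, apply $\operatorname{Alt}$ to the weight-$(m+1)$ component of (6). By Theorem 2, this gives $[\delta,\rho]=0$. So $\rho=[\delta,u]$ for a degree-zero coderivation $u$ whose only component has weight $m-1$. Replacing $F$ by $Fe^{-u}$ replaces $R$ by $Re^{-u}+F[\delta,e^{-u}]$. This keeps $R_j=0$ for $j<m$ and subtracts $\Psi\operatorname{Alt}R_m$ from $R_m$.

In either case we now have $\operatorname{Alt}R_m=0$. By Theorem 2, $R_m=D_1v$ for a linear map $v$ with values in $\mathfrak G_I$. Replacing $F_m$ by $F_m-v$ makes $R_m=0$. Step $m$ changes only components of weight at least $\max(2,m-1)$. So each component stabilizes, and the limit is a $G_\infty$-morphism.

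Its $L_\infty$ part sends the Maurer–Cartan element $\hbar P$ to a Maurer–Cartan element $\hbar\Psi P+O(\hbar^2)$ of $\mathfrak G_I[[\hbar]]$. Adding the pointwise product gives an associative product $\star$. Its first-order commutator is $P$, and $I[[\hbar]]$ is a left ideal for it. As a formal deformation of a unital algebra, it has a unit $\varepsilon\in1+\hbar A[[\hbar]]$. The product $\varepsilon^{-1}\big((\varepsilon f)\star(\varepsilon g)\big)$ has the same properties and has unit $1$. ∎

As in [1], this criterion is conditional. We do not address the computation of the obstruction groups, which is begun in [1, §6].
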